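# Extensive-Form Game Solving Beyond the 1/T Rate via Balanced Stepsizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many gradient computations are needed to solve a two-player zero-sum extensive-form game (EFG) with perfect recall. The best first-order methods designed for these games converge at rate $O(1/T)$, with a constant that can be linear in the size of the game. We give a randomized algorithm that finds an $\varepsilon$-Nash equilibrium of any such game with $N$ leaves from $\tilde O(N^{1/4}\varepsilon^{-1/3})$ gradients, a convergence rate of $\tilde O(N^{3/4}/T^3)$. If one player has $n$ sequences, $\tilde O(n^{1/3}\varepsilon^{-4/9})$ gradients also suffice. In each bound, neither exponent can be lowered without raising the other. We also show that any polynomial improvement over $1/T$ must pay a polynomial in the size of the game. These results count gradients, not running time. They rest on giving each sequence its own stepsize. The same idea gives mirror prox a rate of $\tilde O(h^2\sqrt n/T)$ in games of depth $h$, with linear-time iterations.

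## 1 Introduction

The Nash equilibria of a two-player zero-sum EFG with perfect recall are the solutions of
$$\min_{x\in\mathcal X}\max_{y\in\mathcal Y}\ \langle x,My\rangle, \tag{1.1}$$
where $\mathcal X,\mathcal Y$ are the players' treeplexes and $M$ is the payoff matrix. Large-scale solvers access $M$ through the gradients $My$ and $M^\top x$, and are compared by their duality gap after $T$ gradient computations.

Counterfactual regret minimization (CFR) and CFR⁺ guarantee a gap of $O(1/\sqrt T)$ [24, 20]. Smoothing methods and mirror prox guarantee $O(1/T)$ [10, 15, 16]. Chakrabarti, Grand-Clément and Kroer [4] reach $O(1/T)$ through Blackwell approachability on treeplexes, and Zhang, Anagnostides and Sandholm [23] obtain it with scale-invariant algorithms. The experiments of [4] suggest that good performance depends on letting different parts of the tree use different stepsizes.

The best general constant in the $1/T$ rate is $\log|\mathcal V|$, where $|\mathcal V|$ counts reduced pure strategies [8]. This quantity also governs regret against arbitrary losses [8, 19]. It is of order $\sqrt N$ in a balanced alternating binary tree with $N$ leaves, and of order $N$ in the worst case.

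For matrix games, $1/T$ is no longer the best rate. Karmarkar, O'Carroll and Sidford [12, 13] solve them with $\tilde O(\varepsilon^{-2/3})$ gradients. Kornowski and Shamir [14] prove a matching deterministic lower bound, and Wu and Fang [22] prove randomized lower bounds. On the normal form of an EFG, however, the logarithms hidden in [13] become powers of $\log|\mathcal V|$.

We ask how far stepsizes adapted to the game can reduce the number of gradients, in both the accuracy and the size. **Our contributions** are the following.

**A faster rate in every EFG.** Theorem 4.3 shows that
$$\tilde O\big(\min\{N^{1/4}\varepsilon^{-1/3},\ n^{1/3}\varepsilon^{-4/9}\}\big)$$
gradients suffice, where $n$ is the number of sequences of the smaller treeplex. Nothing is assumed about the depth of the game, its chance moves or its equilibria. The proof combines a framework that adapts one stepsize per sequence (Section 3) with a choice of initial stepsizes and a sketch of $M$ (Section 4).

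**Explicit infoset stepsizes.** Our initial stepsizes also help an ordinary first-order method. With them, mirror prox has gap $\tilde O(h^2\sqrt n/T)$ in games of depth $h$ (Proposition 4.4).

**Lower bounds.** The exponents in Theorem 4.3 are Pareto optimal, and polynomial dependence on $N$ cannot be avoided (Section 5).

| Algorithm | Gradients, up to logarithms | Linear-time iterations |
|---|---|---|
| Dilated entropy methods [8] | $\log\lvert\mathcal V\rvert\cdot\varepsilon^{-1}$ | ✓ |
| [13] on the normal form | $\mathrm{poly}(\log\lvert\mathcal V\rvert)\cdot\varepsilon^{-2/3}$ | ✗ |
| Recovering $M$ exactly | $\min\{\sqrt N,n\}$ | ✗ |
| Proposition 4.4 | $h^2\sqrt n\,\varepsilon^{-1}$ | ✓ |
| **Theorem 4.3** | $\min\{N^{1/4}\varepsilon^{-1/3},\,n^{1/3}\varepsilon^{-4/9}\}$ | ✗ |

*Table 1: Gradients sufficient for an $\varepsilon$-Nash equilibrium, with payoffs in $[-1,1]$.*

## 2 Preliminaries on EFGs

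**Treeplexes.** The coordinates of a treeplex are the empty sequence $\varnothing$ and the sequences $(j,a)$, where $a$ is an action at the infoset $j$. Let $p_j$ be the parent sequence of $j$. A strategy is a nonnegative vector with $x_\varnothing=1$ and $\sum_a x_{ja}=x_{p_j}$ for all $j$.

Let $d$ be the total number of sequences of both players. Without loss of generality the first player has fewer, and we call their number $n$. Put $\mathcal Z=\mathcal X\times\mathcal Y\subset[0,1]^d$. Each coordinate equals $1$ at some point of $\mathcal Z$. Averaging these points gives $z^\circ\in\mathcal Z$ with all coordinates at least $1/d$.

**Payoffs.** The game has $N$ leaves, with payoffs in $[-1,1]$. The entry $M_{ik}$ sums chance probability times payoff over the leaves with sequence pair $(i,k)$. Hence $M$ has at most $N$ nonzero entries. Since the probabilities of the leaves sum to one,
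$$\langle x,|M|y\rangle\le1\qquad\text{for all }(x,y)\in\mathcal Z. \tag{2.1}$$
Absolute values, square roots, inequalities and the product $\odot$ are entrywise. Define
$$J=\begin{pmatrix}0&M\\-M^\top&0\end{pmatrix},\qquad \operatorname{gap}(v)=\max_{u\in\mathcal Z}\,-\langle Jv,u\rangle .$$
This is the duality gap of (1.1). We call $v$ an $\varepsilon$-Nash equilibrium if $\operatorname{gap}(v)\le\varepsilon$. Throughout, $\varepsilon\in(0,1]$.

**Gradient queries.** As in [14], a query is a pair of real vectors $(x,y)$, and its answer is $(My,M^\top x)$. The vectors need not be strategies; one traversal of the tree answers a query in either case. Our algorithm knows $\mathcal X$, $\mathcal Y$ and $N$. We count only queries and use exact arithmetic. In particular, convex programs whose data are already known are solved at no charge. The notation $\tilde O$ hides powers of $\log(d/\varepsilon)$.

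**Weighted entropy.** For $\omega\ge0$, let
$$D_\omega(u,z)=\sum_i\omega_i\Big(u_i\log\frac{u_i}{z_i}-u_i+z_i\Big),$$
where $0\log(0/z_i)=0$ even if $z_i=0$. We write $D$ when all weights equal one. In a proximal step, $1/\omega_i$ is the stepsize of sequence $i$.

**Lemma 2.1.** *Let $\omega>0$.*

*(a) $D_\omega$ is convex in each argument, and $D_\omega(u,z)\ge\sum_i\omega_i(\sqrt{u_i}-\sqrt{z_i})^2$.*

*(b) Let $f(u)$ be $\sum_i\omega_iu_i\log u_i$ plus an affine function, and let $z$ minimize $f$ over a compact convex set $\mathcal C\subset\mathbb R^d_+$. Then $f(u)\ge f(z)+D_\omega(u,z)$ for all $u\in\mathcal C$. If $\mathcal C$ contains a positive point, then $z>0$.*

*Proof.* Convexity is standard, and the inequality in (a) follows from $\log t\le t-1$ with $t=\sqrt{z_i/u_i}$. For (b), the slope of $t\log t$ at zero is $-\infty$, so the support of $z$ contains that of every point of $\mathcal C$. On that support, the claim is the first-order optimality condition. ∎

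**Sketches.** We use Indyk's Cauchy sketch [11] and the median form of the count-min sketch [6].

**Lemma 2.2.** *Let $A$ have at most $d$ rows and $d$ columns, and let $p\in(0,1/2)$. Each of the following succeeds with probability at least $1-p$.*

*(a) Given $z\ge0$, $O(\log(d/p))$ products with $A$ yield $g$ with $|A|z\le g\le4|A|z$.*

*(b) Given an integer $s\ge1$, $O(s\log(d/p))$ products with $A$ yield an estimate $\hat a$ of every row $a$ with $\|\hat a-a\|_\infty\le\tau_s(a)/s$. Here $\tau_s(a)$ is the $\ell_1$ norm of $a$ without its $s$ entries of largest magnitude.*

*Proof.* (a) Let $\xi$ have independent standard Cauchy entries. Then $(A(\xi\odot z))_i$ is distributed as $(|A|z)_i$ times a standard Cauchy variable. The modulus of such a variable is below $1/2$ with probability less than $0.3$, and likewise above $2$. Take twice the median modulus over independent repetitions.

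(b) Assign the columns to $16s$ buckets uniformly at random, and multiply $A$ by the indicator of each bucket. Estimate $a_i$ by the sum over its bucket. Another of the $s$ largest entries lands there with probability at most $1/16$. By Markov's inequality, the remaining entries contribute more than $\tau_s(a)/s$ with probability at most $1/16$. Take the median over independent repetitions.

In both cases, Hoeffding's inequality and a union bound finish the proof. ∎

## 3 Sequence-Dependent Stepsizes on Treeplexes

Our framework starts from a known part of the game and from weights that control the unknown part.

**Definition 3.1.** A *weighting of width* $\theta\ge1$ is a known skew-symmetric matrix $S$ together with a known vector $\omega>0$ such that $E=J-S$ satisfies
$$|E|\le|J|,\qquad |E_{ik}|\le\theta\,\omega_i\omega_k\ \text{ for all }i,k,\qquad \langle\omega,z\rangle\le1\ \text{ for all }z\in\mathcal Z .$$

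A product with $E$ costs one query. By (2.1),
$$\langle|E|z,u\rangle\le2\qquad\text{for all }z,u\in\mathcal Z. \tag{3.1}$$

The framework solves the game on a series of small neighborhoods. It uses the following local solver, constructed in Appendix A.

**Proposition 3.2.** *Let $\mathcal K\subset\mathbb R^d_+$ be compact and convex, and let $c\in\mathcal K$ be positive. Let $S,E$ be skew-symmetric, with $S$ known, and put $J=S+E$. Suppose that known numbers $\sigma,\Lambda>0$ satisfy, for all $u\in\mathcal K$ and all $i$,*
$$\sum_kE_{ik}^2u_k\le\sigma^2,\qquad D(u,c)\le\Lambda,\qquad\sum_{i,k}E_{ik}^2c_ic_k\le\sigma^2\Lambda. \tag{3.2}$$
*Put $R=2+\Lambda(\sigma/\varepsilon)^{2/3}$. Then $O(R\log^2R)$ products with $E$ suffice to find, deterministically, a point $v\in\mathcal K$ with $\langle Jv,u\rangle>-\varepsilon$ for all $u\in\mathcal K$.*

Algorithm 1 maintains the set $\mathcal C_t$ of responses that gain at least $\varepsilon$ against every point proposed so far. In each round it raises the weight of each sequence in proportion to the unknown payoff currently at stake there.

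> **Algorithm 1: Local solves with adaptive sequence stepsizes**
>
> **Input:** a weighting $(S,\omega)$ of width $\theta$, and an accuracy $\varepsilon$.
>
> **Initialization:** $\rho=\theta^{-1/2}$, $\nu=\rho/(1+\log d)$, $\mathcal C_1=\mathcal Z$.
>
> **For** $t=1,2,\dots$, while $\mathcal C_t\neq\emptyset$:
>
> 1. Let $z_t$ minimize $D_\omega(\cdot,z^\circ)$ over $\mathcal C_t$. Put $c_t=(1-\nu)z_t+\nu z^\circ$.
> 2. Use Lemma 2.2(a) to find $g_t$ with $|E|c_t\le g_t\le4|E|c_t$. Put $\omega^t=\omega+\rho g_t$.
> 3. Put $\mathcal K_t=\{u\in\mathcal Z:D_\omega(u,c_t)\le2\rho\}$.
> 4. Run the local solver in the coordinates $\omega^t\odot u$, to find $v_t\in\mathcal K_t$ with $\langle Jv_t,u\rangle>-\varepsilon$ on $\mathcal K_t$.
> 5. Query $Jv_t$. Put $\mathcal C_{t+1}=\{u\in\mathcal C_t:\langle Jv_t,u\rangle\le-\varepsilon\}$.
>
> **Return** the convex combination of the $v_t$ with the smallest gap.

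**Theorem 3.3.** *With probability at least $0.99$, Algorithm 1 returns an $\varepsilon$-Nash equilibrium after*
$$O\big(\sqrt\theta\,\varepsilon^{-2/3}\log^4(d\theta/\varepsilon)\big)$$
*queries.*

*Proof.* Assume for now that step 2 always succeeds.

*Number of rounds.* Every $u\in\mathcal Z$ satisfies
$$D_\omega(u,z^\circ)\le\langle\omega,u\rangle\log d+\langle\omega,z^\circ\rangle\le1+\log d .$$
By steps 4 and 5, $\mathcal C_{t+1}$ is disjoint from $\mathcal K_t$. If it is nonempty, convexity gives
$$2\rho<D_\omega(z_{t+1},c_t)\le D_\omega(z_{t+1},z_t)+\nu(1+\log d).$$
Thus $D_\omega(z_{t+1},z_t)>\rho$. Since $z_{t+1}\in\mathcal C_t$, Lemma 2.1(b) gives $D_\omega(z_{t+1},z^\circ)>D_\omega(z_t,z^\circ)+\rho$. There are therefore at most $1+\sqrt\theta(1+\log d)$ rounds.

*Correctness.* At termination, $\max_t\langle Jv_t,u\rangle>-\varepsilon$ for every $u\in\mathcal Z$. By the minimax theorem, some convex combination of the $v_t$ has gap at most $\varepsilon$. Finding the best one requires only the vectors $Jv_t$.

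*Cost of a round.* Drop the index $t$ and write $\pi=\omega+\rho g$. In the coordinates $\pi\odot u$, the unknown matrix has entries $E_{ik}/(\pi_i\pi_k)$, which have modulus at most $\theta$. The divergence $D$ in these coordinates is $D_\pi$. We verify the three conditions in (3.2).

Let $u\in\mathcal K$. Since $u\le2c+2(\sqrt u-\sqrt c)^2$ and $\theta\rho=1/\rho$,
$$(|E|u)_i\le2g_i+2\theta\omega_iD_\omega(u,c)\le2g_i+\frac{4\omega_i}{\rho}\le\frac{4\pi_i}{\rho}.$$
Hence
$$\sum_k\Big(\frac{E_{ik}}{\pi_i\pi_k}\Big)^2\pi_ku_k\le\frac{\theta\,(|E|u)_i}{\pi_i}\le4\rho^{-3}=:\sigma^2 .$$

Put $\kappa=1+\log(d/\nu)=O(\log(d\theta))$. We have $c\ge\nu/d$, and (3.1) gives $\langle g,z\rangle\le8$ on $\mathcal Z$. So
$$D_\pi(u,c)=D_\omega(u,c)+\rho D_g(u,c)\le2\rho+8\rho\kappa\le10\rho\kappa=:\Lambda .$$

Finally,
$$\sum_{i,k}\frac{E_{ik}^2c_ic_k}{\pi_i\pi_k}\le\theta\langle|E|c,c\rangle\le2\theta\le\sigma^2\Lambda .$$

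The powers of $\rho$ cancel in $\Lambda\sigma^{2/3}\le16\kappa$. By Proposition 3.2, step 4 costs $O(\kappa\varepsilon^{-2/3}\log^2(2\kappa/\varepsilon))$ queries.

Step 2 uses fresh randomness in each round. With $O(\kappa)$ queries per round, its total failure probability is at most $0.01$. Multiplying by the number of rounds proves the theorem. ∎

**Remark 3.4 (Comparison with earlier techniques).** The outer loop resembles totally corrective boosting [21] and ball-oracle methods [3]. Scaling by the opponent's play appears in CFR [24] and in area-convex regularization [17]. The local solver takes three ideas from [12, 13]: proximal centers at several time scales, a dyadic decomposition of the locally rescaled matrix, and a Frobenius potential that pays for failed steps. The proof above needs a version for arbitrary convex sets, under second-moment bounds, with cost nearly linear in $\Lambda$. We obtain it by choosing the step and its length together, as one point of a cone.

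## 4 Instantiations of Algorithm 1

It remains to find weightings of small width.

**Uniform weights.** Let $\Omega$ be the largest Euclidean norm of a strategy, as in [4]. The vertices of a treeplex are $0/1$ vectors, so $\Omega^2$ is the largest $\ell_1$ norm. Since $|M_{ik}|\le1$, the choice $S=0$, $\omega_i=1/(2\Omega^2)$ has width $4\Omega^4$. This gives $\tilde O(\Omega^2\varepsilon^{-2/3})$ queries, which can still be linear in the size of the game.

**Balanced weights.** Let $I$ be a nonempty set of sequences of the first player, and let $x^I$ maximize $\sum_{i\in I}\log x_i$ over $\mathcal X$. At each infoset, $x^I$ plays each action in proportion to the number of sequences of $I$ at or below it, and uniformly if there are none. Such *balanced strategies* are used for exploration in [9, 2]. Define
$$w_i=\frac1{|I|\,x^I_i}\quad(i\in I),\qquad w_i=0\quad(i\notin I).$$

**Lemma 4.1.** *Every $x\in\mathcal X$ satisfies $\langle w,x\rangle\le1$.*

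*Proof.* First-order optimality of $x^I$ reads $\sum_{i\in I}(x_i-x^I_i)/x^I_i\le0$. ∎

The second player's weights come from the game rather than from that player's treeplex. Let $I$ contain all $n$ sequences, and put $w'=|M|^\top x^I$. By (2.1), and because $w'_k\ge|M_{ik}|x^I_i$,
$$\langle w',y\rangle\le1\ \text{ on }\mathcal Y,\qquad|M_{ik}|\le n\,w_iw'_k. \tag{4.1}$$
After normalization, these weights have width $O(n)$. Thus $\tilde O(\sqrt n\,\varepsilon^{-2/3})$ queries suffice once they are known.

**Balanced weights after sketching.** In each column, only a few entries can be close to equality in (4.1). A sketch finds those entries in all columns at once. Another sketch removes the sparse rows, which shrinks the set $I$.

**Proposition 4.2.** *Let $s\ge1$ be an integer. With $O(s\log d)$ queries and probability at least $0.99$, one can either recover $M$ or compute a weighting of width at most*
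$$108\min\{n/s,\ N/s^2\}.$$

*Proof.* We use Lemma 2.2 four times, each with $p=1/400$, and assume that all four uses succeed.

*Rows.* Apply Lemma 2.2(b) to $M$, obtaining $\hat M$. Every row with at most $s$ nonzero entries is recovered exactly. Apply Lemma 2.2(a) to $M-\hat M$ and the all-ones vector. The zeros of the result identify the rows that were recovered exactly.

Let $I$ be the set of remaining rows and put $m=|I|$. Then $m\le\min\{n,N/s\}$. If $m\le s$, query these rows individually, which recovers $M$. Assume from now on that $m>s$.

*Columns.* Let $M'$ be $M$ with the rows outside $I$ set to zero. The difference $M-M'$ is known. Take $x^I$ and $w$ as above, and put $A=\operatorname{diag}(x^I)M'$. Lemma 2.2(a) gives $w'$ with
$$|M'|^\top x^I\le w'\le4|M'|^\top x^I .$$
So $w'_k$ bounds the $\ell_1$ norm of column $k$ of $A$, and $\langle w',y\rangle\le4$ on $\mathcal Y$. Lemma 2.2(b), applied to $A^\top$, gives $\hat A$ with $|\hat A_{ik}-A_{ik}|\le w'_k/s$.

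Keep $\hat A_{ik}$ if $|\hat A_{ik}|>2w'_k/s$, and replace it by zero otherwise. For a kept entry, $|A_{ik}|>w'_k/s\ge|A_{ik}-\hat A_{ik}|$. For any other entry, $|A_{ik}|\le3w'_k/s$. Therefore, after this thresholding,
$$|A_{ik}-\hat A_{ik}|\le\min\{|A_{ik}|,\ 3w'_k/s\}.$$

Define $F_{ik}=(A_{ik}-\hat A_{ik})/x^I_i$ for $i\in I$, and $F_{ik}=0$ for $i\notin I$. Then $M-F$ is known, $|F|\le|M|$, and
$$|F_{ik}|\le\frac{3m}{s}\,w_iw'_k .$$
Set
$$E=\begin{pmatrix}0&F\\-F^\top&0\end{pmatrix},\qquad S=J-E,\qquad\omega=\frac16\Big((w,w')+\frac1d\mathbf 1\Big).$$
On $\mathcal Z$ we have $\langle\omega,z\rangle\le(1+4+1)/6=1$. This is a weighting of width $108m/s$. ∎

We can now prove the main result.

**Theorem 4.3.** *There is a randomized algorithm that, for every two-player zero-sum EFG with perfect recall and payoffs in $[-1,1]$, returns an $\varepsilon$-Nash equilibrium with probability at least $0.98$ after*
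$$O\Big(\min\{N^{1/4}\varepsilon^{-1/3},\ n^{1/3}\varepsilon^{-4/9}\}\,\log^4(d/\varepsilon)\Big)$$
*gradient queries.*

*Proof.* Apply Proposition 4.2 with
$$s=\big\lceil\min\{N^{1/4}\varepsilon^{-1/3},\ n^{1/3}\varepsilon^{-4/9}\}\big\rceil .$$
If $M$ is recovered, solve (1.1) with no further queries. Otherwise run Algorithm 1. By the choice of $s$,
$$\sqrt\theta\,\varepsilon^{-2/3}\le\sqrt{108}\,\min\big\{\sqrt{n/s},\ \sqrt N/s\big\}\,\varepsilon^{-2/3}\le\sqrt{108}\,s .$$
Since also $\theta\le108d$, Theorem 3.3 gives the bound. If a sketch fails, we stop when the query budget runs out. ∎

Equivalently, a budget of $T$ queries achieves a gap of $\min\{N^{3/4}/T^3,\ n^{3/4}/T^{9/4}\}$, up to powers of $\log(dT)$. One more query computes the gap of the output, so a failed run can be detected and repeated.

**A variant with linear-time iterations.** When $M$ is given explicitly, the weights $\omega=(w,w')$ in (4.1) can be computed in time $O(N+d)$. Turn them into infoset weights by the recursion
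$$\alpha_j=\max_a\Big(\omega_{ja}+\sum_{j':\,p_{j'}=(j,a)}\alpha_{j'}\Big),$$
and consider the dilated entropy [10]
$$\varphi(z)=\sum_j\alpha_j\sum_az_{ja}\log(z_{ja}/z_{p_j}).$$
Infosets with $\alpha_j=0$ do not affect the payoff and are dropped. Let $h$ be the largest number of actions that one player takes along a play. Let $A_{\max}$ be the largest number of actions at an infoset.

**Proposition 4.4.** *Run mirror prox from the uniform strategies, with regularizer $\varphi$ and stepsize $1/(2h\sqrt n)$. Each iteration takes time $O(N+d)$, and after $T$ iterations the average iterate has gap at most*
$$\frac{4h^2\sqrt n\,\log A_{\max}}{T}.$$

The proof is in Appendix B. The result is consistent with the optimality of unit-weight dilated entropy [8], because our weights depend on $M$.

## 5 Lower Bounds

The following bounds hold for randomized algorithms that succeed with probability at least $2/3$. The algorithm may know everything about the game except its payoffs.

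**Proposition 5.1.** *There is a constant $c>0$ such that:*

*(a) For every power of two $k\ge4$, solving $2k\times2k$ matrix games to accuracy $c\,k^{-3/2}/\sqrt{\log k}$ requires at least $k/2-1$ queries.*

*(b) For every sufficiently large $K$, there is a game tree with $O(K^9\log^6K)$ leaves on which accuracy $1/(16K)$ requires at least $K$ queries.*

The proof is in Appendix C. The exponent in (a) is known [14, 22]. We include a short argument because we need the dimension to be linear in the number of queries.

**Corollary 5.2.** *Let $a,b\ge0$. A query bound $\tilde O(N^a\varepsilon^{-b})$ that holds for all EFGs must satisfy*
$$2a+\tfrac32b\ge1\qquad\text{and}\qquad9a+b\ge1 .$$
*A bound $\tilde O(n^a\varepsilon^{-b})$ must satisfy $a+\frac32b\ge1$.*

*Proof.* In (a) we have $N=4k^2$ and $n=2k+1$. Substitute the parameters of (a) and (b), and let $k$ and $K$ grow. ∎

The pair $(1/4,1/3)$ satisfies $2a+\frac32b=1$, and the pair $(1/3,4/9)$ satisfies $a+\frac32b=1$. Both bounds in Theorem 4.3 are therefore Pareto optimal. Moreover, $b<1$ forces $a>0$. So the nearly dimension-free rate for matrix games does not extend to EFGs.

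## 6 Conclusion

Every two-player zero-sum EFG with perfect recall can be solved from $\tilde O(N^{1/4}\varepsilon^{-1/3})$ gradients. Stepsizes that vary across the tree enter twice. Balanced weights reduce the dependence on the size of the game, and weights that follow the opponent's play make each neighborhood about as cheap to solve as a matrix game.

Two questions remain open. First, our upper and lower bounds meet at $\varepsilon\approx N^{-3/4}$, but we have not determined the best exponent of $N$ at constant accuracy. Second, Theorem 4.3 does not improve running time, because of the work done between queries. It would be valuable to know how much of its gain survives with iterations as cheap as those of CFR⁺.

## A Proof of Proposition 3.2

Set
$$\delta=\Big(\frac{\varepsilon}{5\sigma}\Big)^{2/3},\qquad\bar\eta=\frac1{10\sigma\sqrt\delta},\qquad\text{so that}\quad\bar\eta\varepsilon=\frac\delta2 .$$
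For $z\in\mathcal K$, let $G(z)=\operatorname{diag}(\sqrt z)\,E\operatorname{diag}(\sqrt z)$. Changing one diagonal factor at a time, and using (3.2) and skew-symmetry, gives
$$\|G(z)-G(z')\|_F\le2\sigma\|\sqrt z-\sqrt{z'}\|_2\qquad(z,z'\in\mathcal K). \tag{A.1}$$

### A.1 One step

Fix a positive $z\in\mathcal K$ and a skew-symmetric matrix $B$, which serves as a model of $G(z)$. Define the closed convex set
$$\mathcal U=\big\{(u,p,r):\ u\in\mathcal K,\ \ D(u,z)\le r,\ \ \|p\|_2^2\le4r,\ \ \|u-z-\sqrt z\odot p\|_1\le r\big\}.$$
Each $u\in\mathcal K$ lifts to $\mathcal U$ by taking $r=D(u,z)$ and $p=2(\sqrt u-\sqrt z)$. Indeed, in that case $u-z-\sqrt z\odot p=(\sqrt u-\sqrt z)^2$, and Lemma 2.1(a) applies.

**Lemma A.1.** *There are $\eta\in[0,\bar\eta]$ and $(v,q)$ with $(v,q,\delta)\in\mathcal U$ such that, for all $(u,p,r)\in\mathcal U$,*
$$\eta\big[\langle Sv,u\rangle+\langle Ez,u-v\rangle+\langle Bq,p\rangle+\varepsilon\big]+\frac r2\ \ge\ \frac\delta2. \tag{A.2}$$
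*Finding them requires no information about $E$ other than $Ez$.*

*Proof.* The vector $(\eta,\eta v,\eta q)$ ranges over a compact convex set. The left side of (A.2) is affine in this vector and affine in $(u,p,r)$. By Sion's minimax theorem, it suffices to answer each $(u,p,r)$ separately.

If $r>\delta$, take $\eta=0$. If $r\le\delta$, take $(v,q)=(u,p)$ and $\eta=\bar\eta$. The three inner products then vanish, and the left side is at least $\bar\eta\varepsilon=\delta/2$. ∎

Given such a triple $(\eta,v,q)$, query $Ev$ and form the model error
$$e=\sqrt z\odot E(v-z)-Bq .$$
*Accept* the triple if $\|e\|_2\le3\sigma\delta$, and *reject* it otherwise.

**Lemma A.2.** *Suppose the triple is accepted, and let $z^+$ minimize $\eta\langle Jv,\cdot\rangle+D(\cdot,z)$ over $\mathcal K$. Then for all $u\in\mathcal K$,*
$$\eta\big(\langle Jv,u\rangle+\varepsilon\big)+D(u,z)-D(u,z^+)\ge\delta/5. \tag{A.3}$$
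*If the triple is rejected, then $\hat e=e/\|e\|_2$ satisfies $\langle(G(z)-B)q,\hat e\rangle>2\sigma\delta$.*

*Proof.* Lift $u$ to $(u,p,r)$ as above, and put $\xi=u-z-\sqrt z\odot p$. By skew-symmetry,
$$\begin{aligned}\langle Ev,u\rangle&=\langle Ez,u-v\rangle+\langle E(v-z),u-z\rangle\\&=\langle Ez,u-v\rangle+\langle Bq,p\rangle+\langle e,p\rangle+\langle E(v-z),\xi\rangle .\end{aligned}$$
Write $v-z=(\sqrt v+\sqrt z)\odot(\sqrt v-\sqrt z)$. Cauchy–Schwarz and (3.2) give $\|E(v-z)\|_\infty\le2\sigma\sqrt\delta$. For an accepted triple, the last two terms therefore have total modulus at most
$$6\sigma\delta\sqrt r+2\sigma\sqrt\delta\,r\le\sigma\sqrt\delta\,(3\delta+5r).$$
After multiplication by $\eta\le\bar\eta$, this is at most $3\delta/10+r/2$. With (A.2) we obtain
$$\eta\big(\langle Jv,u\rangle+\varepsilon\big)+D(u,z)\ge\delta/5\qquad\text{for all }u\in\mathcal K .$$
The left side is minimized at $z^+$, so Lemma 2.1(b) gives (A.3).

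For the second claim, put $\xi'=v-z-\sqrt z\odot q$. Then $e=(G(z)-B)q+\sqrt z\odot E\xi'$. Each column of $\operatorname{diag}(\sqrt z)E$ has Euclidean norm at most $\sigma$, and $\|\xi'\|_1\le\delta$. Hence $\langle(G(z)-B)q,\hat e\rangle\ge\|e\|_2-\sigma\delta>2\sigma\delta$. ∎

### A.2 The local solver

Let $L$ be the least positive integer with $2^L\delta>5(L+1)\Lambda$, and put $T=2^L$. Then $L=O(\log R)$ and $T=O(R\log R)$.

For $\ell=0,\dots,L$, divide $\{1,\dots,T\}$ into consecutive *$\ell$-blocks* of length $2^\ell$. The *anchor* $a_t^\ell$ equals $c$ when $t$ is in the first $\ell$-block. Otherwise it is the mean of the points $z^+$ produced in the preceding $\ell$-block. Put $\beta_\ell=2^{-\ell-1}$ for $\ell<L$ and $\beta_L=2^{-L}$. These weights sum to one.

> **Algorithm 2: Local solver**
>
> **For** $t=1,\dots,T$:
>
> 1. Set $B^\ell=0$ for every $\ell$ such that $t$ begins an $\ell$-block.
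> 2. Let $z_t$ minimize $\sum_\ell\beta_\ell D(\cdot,a_t^\ell)$ over $\mathcal K$. Query $Ez_t$.
> 3. Apply Lemma A.1 with $z=z_t$ and $B=\sum_\ell B^\ell$. Query $Ev$.
> 4. If the triple is rejected, add $\frac{\sigma}{2(L+1)}(\hat eq^\top-q\hat e^\top)$ to every $B^\ell$, and return to step 3.
> 5. Record $\eta_t=\eta$, $v_t=v$ and the point $z_t^+$ of Lemma A.2.
>
> **Return** $\bar v=\sum_t\eta_tv_t/\sum_t\eta_t$.

By Lemma 2.1(b), all anchors and all points $z_t,z_t^+$ are positive elements of $\mathcal K$.

*Each round terminates.* Define
$$\Delta_t^0=G(z_t)-G(a_t^1),\qquad\Delta_t^\ell=G(a_t^\ell)-G(a_t^{\ell+1})\ \ (0<\ell<L),\qquad\Delta_t^L=G(c).$$
Since $a_t^L=c$, these matrices sum to $G(z_t)$. Each $\Delta_t^\ell$ is constant on $\ell$-blocks. Consider the potential
$$\Psi=\sum_\ell\|\Delta_t^\ell-B^\ell\|_F^2 .$$
At a rejection, put $U=\hat eq^\top-q\hat e^\top$ and $\gamma=\sigma/(2(L+1))$. By Lemma A.2 and skew-symmetry, $\langle G(z_t)-B,U\rangle_F>4\sigma\delta$. Also $\|U\|_F^2\le2\|q\|_2^2\le8\delta$. So $\Psi$ changes by at most
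$$-8\gamma\sigma\delta+8(L+1)\gamma^2\delta=-\frac{2\sigma^2\delta}{L+1}. \tag{A.4}$$
As $\Psi\ge0$, each round has finitely many rejections.

*The output is correct.* Put $W=\sum_t\sum_\ell\beta_\ell D(z_t,a_t^\ell)$, and fix $u\in\mathcal K$. Lemma 2.1(b), applied to step 2, gives
$$\sum_t\big[D(u,z_t)-D(u,z_t^+)\big]\le\sum_\ell\beta_\ell\sum_t\big[D(u,a_t^\ell)-D(u,z_t^+)\big]-W .$$
By convexity, the sum of $D(u,z_t^+)$ over an $\ell$-block is at least $2^\ell D(u,a)$, where $a$ is the mean of those points. This mean is the next anchor. The inner sum on the right therefore telescopes to at most $2^\ell D(u,c)\le2^\ell\Lambda$, and the whole right side is at most $(L+1)\Lambda-W$.

Summing (A.3) now yields
$$\sum_t\eta_t\big(\langle Jv_t,u\rangle+\varepsilon\big)\ge T\delta/5-(L+1)\Lambda+W>W\ge0 .$$
Hence $\sum_t\eta_t>0$, and $\langle J\bar v,u\rangle>-\varepsilon$ for every $u\in\mathcal K$. Taking $u=\bar v$ also gives
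$$W<\varepsilon\sum_t\eta_t\le T\delta/2. \tag{A.5}$$

*There are few rejections.* The potential increases only when an $\ell$-block begins, and then by at most $\|\Delta_t^\ell\|_F^2$ for that level. For $\ell<L$, (A.1) and Lemma 2.1(a) give
$$\|\Delta_t^\ell\|_F^2\le8\sigma^2\big[D(z_t,a_t^\ell)+D(z_t,a_t^{\ell+1})\big].$$
We have $2^{-\ell}\le2\beta_\ell$ and $2^{-\ell}\le4\beta_{\ell+1}$. By (3.2) and (A.5), the total increase of $\Psi$, including its initial value, is at most
$$\sum_\ell2^{-\ell}\sum_t\|\Delta_t^\ell\|_F^2\le\sigma^2\Lambda+48\sigma^2W\le25\sigma^2T\delta .$$
By (A.4), there are at most $13(L+1)T$ rejections. The number of products is at most $2T+13(L+1)T=O(R\log^2R)$. ∎

## B Proof of Proposition 4.4

Write $b^z_j$ for the behavioral strategy of $z$ at infoset $j$. The Bregman divergence of $\varphi$ on $\mathcal Z$ is
$$V(u,z)=\sum_j\alpha_ju_{p_j}\mathrm{KL}(b^u_j\,\|\,b^z_j).$$
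Proximal steps for a dilated entropy take linear time [10].

We use the following form of the mirror prox guarantee [16, 5]. Suppose that
$$\langle J(v-z),v-u\rangle\le\lambda\big(V(v,z)+V(u,v)\big) \tag{B.1}$$
for all $u\in\mathcal Z$ and all positive $v,z\in\mathcal Z$. Then, with stepsize $1/\lambda$ and starting point $z_1$, the average of the first $T$ extrapolated points has gap at most $\lambda\max_uV(u,z_1)/T$.

*Range.* From the uniform strategies, $V(u,z_1)\le\log A_{\max}\sum_j\alpha_ju_{p_j}$. Fix a player, and consider that player's infosets preceded by exactly $\ell$ of their own actions. The sum of $\alpha_ju_{p_j}$ over these infosets is at most the $\omega$-weight of a single strategy: the one that follows $u$ for $\ell$ actions and maximizes $\omega$-weight afterwards. This weight is at most $1$. Hence $V(u,z_1)\le2h\log A_{\max}$.

*Comparison of distances.* For a sequence $i$ at or below $(j,a)$, written $(j,a)\preceq i$, let $z_{i|ja}=z_i/z_{ja}$. Telescoping along the path to $i$ gives
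$$\sqrt{u_i}-\sqrt{z_i}=\sum_{(j,a)\preceq i}\sqrt{u_{p_j}}\Big(\sqrt{b^u_{ja}}-\sqrt{b^z_{ja}}\Big)\sqrt{z_{i|ja}} .$$
The sum has at most $h$ terms, and $\sum_{i\succeq(j,a)}\omega_iz_{i|ja}\le\alpha_j$. By Cauchy–Schwarz and Lemma 2.1(a),
$$\sum_i\omega_i(\sqrt{u_i}-\sqrt{z_i})^2\le h\,V(u,z). \tag{B.2}$$

*Smoothness.* Let $x,x'\in\mathcal X$ and $y,y'\in\mathcal Y$. Applying (2.1) to the midpoints gives
$$\sum_{i,k}|M_{ik}|\big(\sqrt{x_i}+\sqrt{x'_i}\big)^2\big(\sqrt{y_k}+\sqrt{y'_k}\big)^2\le16 .$$
Cauchy–Schwarz and (4.1) then give
$$|\langle x-x',M(y-y')\rangle|\le4\sqrt n\,\Big(\sum_iw_i\big(\sqrt{x_i}-\sqrt{x'_i}\big)^2\Big)^{1/2}\Big(\sum_kw'_k\big(\sqrt{y_k}-\sqrt{y'_k}\big)^2\Big)^{1/2}.$$
Apply this to both blocks of $J$, then use $2ab\le a^2+b^2$ and (B.2). This proves (B.1) with $\lambda=2h\sqrt n$. ∎

## C Proof of Proposition 5.1

In both parts the game is random. On draws with payoffs outside $[-1,1]$, we stop the algorithm at its query budget and let it output an arbitrary strategy pair.

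**Part (a).** We hide the determinant of a random orthogonal matrix, as in [1].

Let $Q$ be Haar distributed on $O(k)$. Let $H$ be a fixed orthogonal matrix with entries $\pm k^{-1/2}$, and put $\beta=1/(10k)$. Each player chooses one of the $2k$ vectors $\pm e_i$, so the means of mixed strategies fill the unit $\ell_1$ ball. The minimizer chooses $\xi$, the maximizer chooses $\zeta$, and the payoff is
$$\sqrt k\,\big\langle H((I-Q)\xi-\beta e_1),\ \zeta\big\rangle .$$
Since $HQ$ is Haar distributed, all payoffs are $O(\sqrt{\log k})$ with probability at least $0.95$. The value of the game is at least $\min_{\|\xi\|_1\le1}\|(I-Q)\xi-\beta e_1\|_2$, and it is zero if this minimum is zero.

In even dimension, an orthogonal matrix of determinant $-1$ fixes a unit vector $f$. Suppose the matrix is uniformly distributed with this determinant, and choose $f$ uniformly among its fixed unit vectors. By conjugation invariance, $f$ is uniform on the sphere. The density of $f_1$ is at most $\sqrt{k/(2\pi)}$, so $|f_1|\ge1/(20\sqrt k)$ with probability at least $0.95$. On this event there are two cases.

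- If $\det Q=-1$, take $f$ fixed by $Q$. Then $f^\top(I-Q)=0$, so the value is at least $\beta|f_1|\ge k^{-3/2}/200$.
- If $\det Q=1$, take $f$ fixed by $(I-2e_1e_1^\top)Q$. Then $(I-Q)f=2f_1e_1$. The vector $\xi=\beta f/(2f_1)$ has $\|\xi\|_1\le1$, so the value is zero.

Divide the payoffs by their $O(\sqrt{\log k})$ bound. For small enough $c$, an equilibrium of the stated accuracy and one further query distinguish the two cases. An algorithm with $T$ queries thus predicts $\det Q$ with probability at least $0.9\cdot\frac23>\frac12$, using $2(T+1)$ products with $Q$ or $Q^\top$.

After $r$ adaptive products, $Q$ is known on a subspace $U$ of dimension at most $r$. Conditionally, it is a uniformly random isometry from $U^\perp$ to $(QU)^\perp$. This follows by induction from the invariance of Haar measure (compare [7]). If $r<k$, the determinant is therefore still a uniform sign. Hence $2(T+1)\ge k$. ∎

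**Part (b).** Put $m=\lceil K^4\log^3K\rceil$, $\mu=1/(K\log K)$ and $\varepsilon=1/(16K)$. Let $s_0=1$, and draw $s_1,\dots,s_K$ independently and uniformly from $[m]$. For $p\in[K]$, define
$$W_p=A_p+\mu\Gamma_p,\qquad A_p=-e_{s_p}e_{s_{p-1}}^\top,$$
where the $\Gamma_p$ are independent $m\times m$ standard Gaussian matrices. With probability $1-o(1)$, every entry of every $\mu\Gamma_p$ has modulus at most $\varepsilon$.

*The game.* The maximizer chooses $(p,b)\in[K]\times[m]$. A fair coin selects the label $p-1$ or $p$. The minimizer sees only the label and chooses $a\in[m]$; at label $0$ the only action is $1$. The payoff is $\frac12\mathbf 1[a=b]$ if the label is $p-1$, and $\frac12W_p(a,b)$ if it is $p$. The game has perfect recall and at most $2Km^2$ leaves.

Let $x_p$ be the minimizer's distribution at label $p$. When the noise is bounded as above, the expected payoff of $(p,b)$ is within $\varepsilon/4$ of
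$$\tfrac14\big(x_{p-1}(b)-\mathbf 1[b=s_{p-1}]\,x_p(s_p)\big).$$
Playing $s_p$ at every label $p$ shows that the value is at most $\varepsilon/4$. In an $\varepsilon$-Nash equilibrium, the choice $b=s_{p-1}$ therefore forces $x_{p-1}(s_{p-1})-x_p(s_p)\le6\varepsilon$. Summing over $p$ gives
$$x_K(s_K)\ge1/2. \tag{C.1}$$

*Reduction to a noisy oracle.* A query amounts to one product with each $W_p$ and each $W_p^\top$. We use the standard Gaussian conditioning argument, as in [18]. Let $U$ and $V$ be the spans of the earlier left and right query vectors for $W_p$. Given the $s_i$ and the earlier answers, $\Gamma_p$ is still standard Gaussian on $U^\perp\times V^\perp$.

By linearity, a new right query may be replaced by its normalized component $\zeta$ in $V^\perp$, or by zero if there is none. The projection of $W_p\zeta$ on $U$ is already known. Its projection on $U^\perp$ has the law of the projection of $A_p\zeta+\mu g$, where $g$ is a fresh standard Gaussian vector. Left queries are symmetric.

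So the algorithm can be simulated with a *noisy oracle*. In each round and for each $p$, this oracle takes vectors $\zeta,\xi$ of norm at most one, and returns $A_p\zeta+\mu g$ and $A_p^\top\xi+\mu g'$.

*Comparison with a truncated oracle.* The *truncated oracle* is the same, except that in round $t$ it replaces $A_p$ by zero for all $p>t$. Under this oracle, the queries of round $t$ are independent of $s_t,\dots,s_K$. For $p>t$, each of the two omitted vectors therefore has expected squared norm at most $1/m$.

Run $K-1$ rounds, and consider the joint law of the $s_i$, the algorithm's randomness and the answers. By the chain rule, the relative entropy of the truncated law with respect to the noisy law is at most
$$K^2\cdot\frac{2/m}{2\mu^2}\le\frac1{\log K}.$$
Under the truncated law, the output is independent of $s_K$, so (C.1) has probability at most $2/m$. By Pinsker's inequality, it has probability $o(1)$ under the noisy law as well. Thus $K-1$ queries do not suffice. ∎
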